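\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\EA}{E_{\rm Ab}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\numberwithin{equation}{section}

\title[The 3D density near the second critical field]{A short proof of the density formula for 3D superconductors near the second critical field}
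\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ginzburg-Landau functional in a bounded three dimensional domain, for a large Ginzburg-Landau parameter $\kappa$ and a constant applied field of intensity $H$ slightly below the second critical field. Kachmar and Nasrallah expressed the average density of a minimizer through the Abrikosov constant when $\kappa^{-9/26}\ll1-H/\kappa\ll1$. We give a short proof of their formula, valid in the larger range $\kappa^{-1/2}\ll1-H/\kappa\ll1$. It consists in inserting a large multiple of the order parameter into the variational problem that defines the Abrikosov constant. The same argument gives their sharp local $L^4$-bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the density of Cooper pairs in a three dimensional type~II superconductor whose bulk is about to become normal. We give a short proof of the formula for this density found by Kachmar and Nasrallah \cite{KN}, and we extend it to the range of fields known for cylindrical samples.

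In the Ginzburg-Landau theory, the material is described by a parameter $\kappa>0$ and the applied field by its intensity $H>0$. For large $\kappa$, three thresholds appear as $H$ grows. Vortices enter the sample at $H_{C_1}$, superconductivity leaves the bulk at $H_{C_2}\sim\kappa$, and it leaves the surface at $H_{C_3}$. The physics is explained in \cite{dGe} and the mathematical theory in \cite{FH-b,SS-b}. We work just below $H_{C_2}$, in the regime
\begin{equation}\label{eq:regime}
\kappa\to\infty\quad{\rm and}\quad\kappa^{-1/2}\ll1-\frac H\kappa\ll1\,,
\end{equation}
where $f\ll h$ means that $f/h\to0$. For cylindrical samples, the energy in this regime is computed in \cite{FK-am} and the density in \cite{Ka-SIAM}. Both are governed by a universal number $\EA\in[-\frac12,0)$, the Abrikosov constant, whose definition is recalled in \eqref{eq:Ab}.

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary. The energy of an order parameter $\psi$ and a magnetic potential $\Ab$ is
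\begin{equation}\label{eq:GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+\kappa^2H^2\int_{\R^3}|\curl(\Ab-\Fb)|^2\,dx\,,
\end{equation}
where $\Fb(x)=\frac12(-x_2,x_1,0)$, so that $\curl\Fb=(0,0,1)$. The admissible configurations are those with
$$\psi\in H^1(\Omega;\Cb)\,,\qquad\Ab-\Fb\in\dot H^1(\R^3;\R^3)\,,\qquad\Div\Ab=0\,.$$
Here $\dot H^1$ is the completion of $C_c^\infty$ for the norm $\|\nabla\cdot\|_{L^2}$. We write $E_{\rm g.st}(\kappa,H)$ for the infimum of $\mathcal E$. By a {\it solution} we mean an admissible weak solution of the Euler-Lagrange equations\footnote{The current carries the opposite sign in \cite{KN}. Only its modulus is used below.}
\begin{equation}\label{eq:EL}
\left\{\begin{array}{ll}
-(\nabla-i\kappa H\Ab)^2\psi=\kappa^2(1-|\psi|^2)\psi&{\rm in~}\Omega\,,\\[2pt]
\kappa H\curl^2\Ab={\rm Im}\big(\overline\psi\,(\nabla-i\kappa H\Ab)\psi\big)\mathbf 1_\Omega&{\rm in~}\R^3\,,\\[2pt]
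\nu\cdot(\nabla-i\kappa H\Ab)\psi=0&{\rm on~}\partial\Omega\,,
\end{array}\right.
\end{equation}
with $\nu$ the unit normal. Every minimizer is a solution.

In three dimensions, a bound on $\int_\Omega|\psi|^4dx$ of the correct order is due to Almog \cite{Alm}. The leading terms of this integral and of the energy for minimizers were found in \cite{FK-cpde,FKP}. A sharp local bound was then obtained in \cite{KN} under the following uniform version of \eqref{eq:regime}.

\begin{assumption}\label{assump}
Two functions $\ep_\pm(\kappa)$ with $\kappa^{-1/2}\ll\ep_-(\kappa)\leq\ep_+(\kappa)\ll1$ are given, and $\ep_-(\kappa)\leq1-H/\kappa\leq\ep_+(\kappa)$.
\end{assumption}

\begin{thm}\label{thm:L4}{\bf[Local bounds for solutions]}
There are $\kappa_0>0$ and a function ${\rm err}(\kappa)$ tending to $0$ at infinity such that
\begin{equation}\label{eq:L4}
\frac1{|Q_\kappa|}\int_{Q_\kappa}|\psi|^{2p}\,dx\leq\big(-2\EA+{\rm err}(\kappa)\big)\Big(1-\frac H\kappa\Big)^p\qquad(p=1,2)\,,
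\end{equation}
whenever
\begin{itemize}
\item $\kappa\geq\kappa_0$ and Assumption~\ref{assump} holds\,;
\item $(\psi,\Ab)$ is a solution\,;
\item $Q_\kappa\subset\Omega$ is a cube of side $\kappa^{-1/2}$ with $\dist(Q_\kappa,\partial\Omega)>2\kappa^{-1/2}$.
\end{itemize}
\end{thm}

The case $p=2$ is \cite[Theorem~1.2]{KN}. Our main concern is the formula for the density.

\begin{thm}\label{thm:L2}{\bf[Density of minimizers]}
Let $H=H(\kappa)$ satisfy \eqref{eq:regime}, and for each $\kappa$ let $(\psi,\Ab)$ be a minimizer of \eqref{eq:GL}. Then $(1-H/\kappa)^{-1}|\psi|^2$ converges weakly in $L^2(\Omega)$ to the constant $-2\EA$. In particular, for every measurable set $D\subset\Omega$ with $|D|>0$,
\begin{equation}\label{eq:L2}
\frac1{|D|}\int_D|\psi|^2\,dx=-2\EA\Big(1-\frac H\kappa\Big)+o\Big(1-\frac H\kappa\Big)\,.
\end{equation}
\end{thm}

This contains \cite[Theorem~1.3]{KN}, where $D$ is open, $|\partial D|=0$ and $\kappa^{-9/26}\ll1-H/\kappa\ll1$. The range \eqref{eq:regime} was left open there. The proof in \cite{KN} establishes energy asymptotics in shrinking cubes, covers each cube by smaller boxes, and projects on the lowest Landau level in most of the boxes. It also yields \eqref{eq:L2} in those shrinking cubes, an intermediate result that we neither need nor reprove.

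Our proof of Theorem~\ref{thm:L2} uses no covering by small cubes, no local gauge, no spectral projection and no elliptic estimate. From the literature on superconductivity it takes only the definition of $\EA$. It rests on three inequalities for the averages of $\rho=(1-H/\kappa)^{-1}|\psi|^2$, each valid up to $o(1)$:
$$-2\EA\leq\av{\rho^2}_\Omega\,,\qquad\av{\rho^2}_\Omega\leq\av{\rho}_\Omega\,,\qquad\av{\rho}_Q\leq-2\EA\quad\text{for every fixed cube }Q\subset\Omega\,.$$
Together they force $\rho\rightharpoonup-2\EA$. The first comes from a trial state and the second from the equation for $\psi$. The third is the main point. We get it by testing the limiting energy with a large multiple of $\psi$, at a reduced field $b$ much further from $1$ than $H/\kappa$. This leaves so much room that a crude bound on $\Ab-\Fb$ suffices.

The closest earlier argument is that of Helffer and Kachmar \cite{HK}. For {\it fixed} $H/\kappa<1$, they estimate the density by comparing local energy asymptotics with the limiting energy at neighboring values of the field. We borrow the idea of changing the field. Rescaling the amplitude in the limiting energy appears in \cite{Ka-nf} and \cite[Theorem~2.7]{KN}. The tiling in Lemma~\ref{lem:tile} is taken from the proof of \cite[Theorem~2.1]{FK-cpde}. The factorization behind \eqref{eq:Landau} is classical (compare \cite{SS02}), as is the averaging over translations in Section~\ref{sec:en}. For weak $L^2$-limits of densities in the related problem of rotating condensates, and the value of the corresponding constant, see the recent preprint \cite{DS}.

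The paper has four more sections.
\begin{itemize}
\item Section~\ref{sec:lim} defines $\EA$ and proves the key inequality, Proposition~\ref{prop:key}.
\item Section~\ref{sec:L4} derives two estimates from the equation for $\psi$ and proves Theorem~\ref{thm:L4}.
\item Section~\ref{sec:en} bounds the ground state energy from above.
\item Section~\ref{sec:L2} proves Theorem~\ref{thm:L2}. It does not use Theorem~\ref{thm:L4}, so Subsection~\ref{ss:L4} may be skipped.
\end{itemize}

\subsection*{Remark on the notation}
Throughout, $0<H<\kappa$ and
$$\ep=1-\frac H\kappa\,,\quad B=\kappa H=\kappa^2(1-\ep)\,,\quad\nabla_\Ab=\nabla-iB\Ab\,,\quad\ab=B(\Ab-\Fb)\,,\quad\rho=\frac{|\psi|^2}\ep\,.$$
Thus \eqref{eq:regime} says that $\ep\to0$ and $\kappa\ep^2\to\infty$. We write $\av f_U=|U|^{-1}\int_Uf\,dx$. Cubes are open and may have any orientation. The letter $C$ stands for constants depending only on $\Omega$.

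\section{The limiting energy}\label{sec:lim}

\subsection{The Abrikosov constant}
Let $K_R=(-R/2,R/2)^2$ and $\Ab_0(x_1,x_2)=\frac12(-x_2,x_1)$. For $b\in(0,1)$, put
$$G_{b,R}(u)=\int_{K_R}\Big(b|(\nabla-i\Ab_0)u|^2-|u|^2+\frac12|u|^4\Big)dx\,,\qquad m_0(b,R)=\inf_{u\in H^1_0(K_R)}G_{b,R}(u)\,.$$
The bulk energy and the Abrikosov constant are defined by the following limits, which exist by \cite{SS02,AfSe,FK-cpde}:
\begin{equation}\label{eq:Ab}
g(b)=\lim_{R\to\infty}\frac{m_0(b,R)}{R^2}\leq0\,,\qquad\EA=\lim_{b\to1_-}\frac{g(b)}{(1-b)^2}\in\Big[-\frac12,0\Big)\,.
\end{equation}
This is the constant in \cite[Theorem~2.3]{KN}. Its other expression, through periodic functions in the lowest Landau level, will not be used.

\subsection{Two inequalities in a cube}

\begin{lem}\label{lem:tile}
Let $b\in(0,1)$, $B>0$, and let $Q\subset\R^3$ be a cube. For all $u\in H^1_0(Q)$,
$$\av{\frac bB|(\nabla-iB\Fb)u|^2-|u|^2+\frac12|u|^4}_Q\geq g(b)\,.$$
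\end{lem}

\begin{proof}
By dilation and density, we may take $B=1$ and $u\in C_c^\infty(Q)$. Call the left side $I$. Tile $\R^3$ by translates $Q+y$ and keep the $N$ tiles contained in $K_R\times(-R/2,R/2)$. Then $N|Q|/R^3\to1$ as $R\to\infty$. Define $v(x)=e^{i\Fb(y)\cdot x}u(x-y)$ on each of these tiles and $v=0$ elsewhere. Since $\Fb$ is linear, each tile carries the energy $|Q|I$. Dropping $|\partial_3v|^2$, we get
$$N|Q|I\geq\int_{-R/2}^{R/2}G_{b,R}\big(v(\cdot,x_3)\big)\,dx_3\geq R\,m_0(b,R)\,.$$
Divide by $R^3$ and let $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\delta\in(0,1)$, $B>0$, and let $Q\subset\R^3$ be a cube. If $w\in H^1_0(Q)$ satisfies
\begin{equation}\label{eq:hyp}
\av{|w|^4}_Q\leq\av{|w|^2}_Q+\delta\qquad{\rm and}\qquad\frac1B\av{|(\nabla-iB\Fb)w|^2}_Q\leq\av{|w|^2}_Q+\delta\,,
\end{equation}
then
$$\av{|w|^2}_Q\leq-\frac{2g(1-\sqrt\delta)}\delta+2\sqrt\delta\,.$$
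The right side depends only on $\delta$ and tends to $-2\EA$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Let $m=\av{|w|^2}_Q$ and $t=\sqrt\delta$. Lemma~\ref{lem:tile} with $b=1-t$ and $u=\sqrt t\,w$ gives
$$g(1-t)\leq t(1-t)(m+\delta)-tm+\frac{t^2}2(m+\delta)\leq-\frac{t^2}2\,m+t\delta\,.$$
Solve for $m$. The last assertion is \eqref{eq:Ab}.
\end{proof}

\section{Estimates for solutions}\label{sec:L4}

\subsection{A priori estimates}

\begin{lem}\label{lem:apriori}
Every solution satisfies $|\psi|\leq1$ and
\begin{equation}\label{eq:virial}
\int_\Omega|\nabla_\Ab\psi|^2\,dx=\kappa^2\int_\Omega\big(|\psi|^2-|\psi|^4\big)\,dx\,.
\end{equation}
If $\chi:\overline\Omega\to[0,1]$ is Lipschitz and vanishes on $\partial\Omega$, then
\begin{align}
\frac1{\kappa^2\ep}\int_\Omega|\nabla_\Ab(\chi\psi)|^2\,dx&\leq\int_\Omega\chi^2\rho\,dx+\frac1{\kappa^2\ep}\int_\Omega|\nabla\chi|^2\,dx\,,\label{eq:kin}\\
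\int_\Omega\chi^2\rho^2\,dx&\leq\int_\Omega\chi^2\rho\,dx+\frac1{\kappa^2\ep^2}\int_\Omega\Big(|\nabla\chi|^2+|\curl\ab|\,\chi^2|\psi|^2\Big)dx\,.\label{eq:quart}
\end{align}
\end{lem}

\begin{proof}
We test the equation for $\psi$ against three functions and take real parts. The function $\psi$ itself gives \eqref{eq:virial}. The function $f(|\psi|)\psi$, with $f(s)=(1-1/s)_+$, gives
$$0\leq\int_\Omega\Big(f(|\psi|)|\nabla_\Ab\psi|^2+f'(|\psi|)|\psi|\,\big|\nabla|\psi|\big|^2\Big)dx=\kappa^2\int_\Omega(1-|\psi|^2)f(|\psi|)|\psi|^2\,dx\,,$$
which forces the usual bound $|\psi|\leq1$. The function $\chi^2\psi$ gives
\begin{equation}\label{eq:loc}
\int_\Omega|\nabla_\Ab(\chi\psi)|^2\,dx+\kappa^2\int_\Omega\chi^2|\psi|^4\,dx=\kappa^2\int_\Omega\chi^2|\psi|^2\,dx+\int_\Omega|\nabla\chi|^2|\psi|^2\,dx\,,
\end{equation}
and \eqref{eq:kin} follows.

Let $D_j=\partial_j-iBA_j$. For $u\in C_c^\infty(\Omega)$, integrating by parts, we find
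$$0\leq\int_\Omega|D_1u+iD_2u|^2\,dx=\int_\Omega\Big(|D_1u|^2+|D_2u|^2-B(\partial_1A_2-\partial_2A_1)|u|^2\Big)dx\,.$$
Therefore
\begin{equation}\label{eq:Landau}
\int_\Omega|\nabla_\Ab u|^2\,dx\geq\int_\Omega\big(B-|\curl\ab|\big)|u|^2\,dx\,.
\end{equation}
This extends to $u\in H^1_0(\Omega)$, because $\Ab\in H^1(\Omega)$ and $H^1(\Omega)\subset L^4(\Omega)$. Insert \eqref{eq:Landau} with $u=\chi\psi$ in \eqref{eq:loc}, use $\kappa^2-B=\kappa^2\ep$, and divide by $\kappa^2\ep^2$. The result is \eqref{eq:quart}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:L4}}\label{ss:L4}
In this proof, each $o(1)$ is bounded by a function of $\kappa$ that tends to $0$ and depends only on $\Omega$ and $\ep_\pm$.

\medskip\noindent{\bf Step~1. The magnetic potential.}
Since $\Div\ab=0$, the second equation in \eqref{eq:EL} gives $|\Delta\ab|\leq|\nabla_\Ab\psi|\mathbf 1_\Omega$. By Plancherel's identity and \eqref{eq:virial}, $\|\nabla^2\ab\|_{L^2(\R^3)}=\|\Delta\ab\|_{L^2(\R^3)}\leq C\kappa$. The Sobolev and Morrey inequalities then yield
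\begin{equation}\label{eq:a}
\|\nabla\ab\|_{L^6(\R^3)}\leq C\kappa\,,\qquad|\ab(x)-\ab(y)|\leq C\kappa|x-y|^{1/2}\,.
\end{equation}

\noindent{\bf Step~2. Verification of \eqref{eq:hyp}.}
Let $\sigma=(\kappa\ep^2)^{-1/4}=o(1)$. Let $Q$ be the dilate of $Q_\kappa$ by the factor $1+\sigma$ about its center $x_0$. Then $Q\subset\Omega$ for large $\kappa$. Choose a Lipschitz function $0\leq\chi\leq1$, equal to $1$ in $Q_\kappa$ and to $0$ outside $Q$, with $|\nabla\chi|\leq2\kappa^{1/2}/\sigma$. Thus $|\nabla\chi|^2\leq4\sigma^2\kappa^2\ep^2$. Put
$$w=\ep^{-1/2}e^{-i\ab(x_0)\cdot x}\chi\psi\,,\qquad X=\av{\chi^2\rho^2}_Q^{1/2}\,,$$
so that $\av{|w|^2}_Q\leq\av{|w|^4}_Q^{1/2}\leq X$. By \eqref{eq:a} and H\"older's inequality,
$$\av{|\curl\ab|^2}_Q^{1/2}\leq C\kappa|Q|^{-1/6}\leq C\kappa^{5/4}\,.$$
Hence \eqref{eq:quart} and the Cauchy-Schwarz inequality give
$$X^2\leq\av{|w|^2}_Q+4\sigma^2+C\kappa^{-3/4}\ep^{-1}X\,.$$
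As $\kappa^{-3/4}\ep^{-1}=o(1)$, it follows that $X$ is bounded and that
\begin{equation}\label{eq:X}
\av{|w|^4}_Q\leq X^2\leq\av{|w|^2}_Q+o(1)\,.
\end{equation}
Next, \eqref{eq:a} gives $|\ab-\ab(x_0)|\leq C\kappa^{3/4}$ in $Q$, so that
$$|(\nabla-iB\Fb)w|\leq\ep^{-1/2}|\nabla_\Ab(\chi\psi)|+C\kappa^{3/4}|w|\,.$$
By \eqref{eq:kin},
$$\kappa^{-1}\av{|(\nabla-iB\Fb)w|^2}_Q^{1/2}\leq\Big(\av{|w|^2}_Q+4\sigma^2\ep\Big)^{1/2}+C\kappa^{-1/4}X\,.$$
Since $X$ is bounded and $B/\kappa^2=1+o(1)$, both inequalities in \eqref{eq:hyp} hold with $\delta=o(1)$.

\medskip\noindent{\bf Step~3. Conclusion.}
By Proposition~\ref{prop:key} and \eqref{eq:X}, $\av{\chi^2\rho^p}_Q\leq-2\EA+o(1)$ for $p=1,2$. This implies \eqref{eq:L4}, because $\chi=1$ in $Q_\kappa$ and $|Q|=(1+\sigma)^3|Q_\kappa|$.\qed

\section{Energy upper bound}\label{sec:en}

Trial states need not vanish on $\partial\Omega$. We can therefore restrict a two dimensional state to $\Omega$ without cutting it off, and no remainder appears.

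\begin{proposition}\label{prop:ub}
For $0<H<\kappa$, we have $E_{\rm g.st}(\kappa,H)\leq\kappa^2g(H/\kappa)|\Omega|$.
\end{proposition}

\begin{proof}
Let $b=H/\kappa$ and $u\in C_c^\infty(K_R)$. Denote by $e$ the integrand of $G_{b,R}(u)$, extended by zero to $\R^2$. For $y\in\R^2$ and $x=(x_\perp,x_3)\in\Omega$, put
$$\psi_y(x)=e^{-i\sqrt B\,\Ab_0(y)\cdot x_\perp}\,u\big(\sqrt B\,x_\perp+y\big)\,.$$
Since $\Ab_0$ is linear and $B=\kappa^2b$,
$$E_{\rm g.st}(\kappa,H)\leq\mathcal E(\psi_y,\Fb)=\kappa^2\int_\Omega e\big(\sqrt B\,x_\perp+y\big)\,dx\,.$$
Fix $d$, independent of $R$, such that $\sqrt B\,x_\perp\in K_d$ for all $x\in\Omega$. The last integrand vanishes unless $y\in K_{R+d}$. Integrating over this square, we get
$$(R+d)^2E_{\rm g.st}(\kappa,H)\leq\kappa^2|\Omega|\,G_{b,R}(u)\,.$$
Take the infimum over $u$, divide by $R^2$ and let $R\to\infty$.
\end{proof}

\begin{corollary}\label{cor:min}
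Every minimizer satisfies
\begin{equation}\label{eq:min}
-\frac{2g(1-\ep)}{\ep^2}\,|\Omega|+\frac2{\kappa^2\ep^2}\int_{\R^3}|\curl\ab|^2\,dx\leq\int_\Omega\rho^2\,dx\,.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:virial}, $\mathcal E(\psi,\Ab)=-\frac12\kappa^2\ep^2\int_\Omega\rho^2\,dx+\int_{\R^3}|\curl\ab|^2\,dx$. Apply Proposition~\ref{prop:ub}.
\end{proof}

\section{Asymptotics of the $L^2$-norm}\label{sec:L2}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Both terms on the left of \eqref{eq:min} are non-negative, and $\rho\leq1/\ep$. Hence $\|\curl\ab\|_{L^2(\R^3)}\leq C\kappa$. Since $|\psi|\leq1$ and $\kappa\ep^2\to\infty$, \eqref{eq:quart} becomes
\begin{equation}\label{eq:quart*}
\int_\Omega\chi^2\rho^2\,dx\leq\int_\Omega\chi^2\rho\,dx+o(1)\qquad\text{provided that}\quad\int_\Omega|\nabla\chi|^2\,dx=O(\kappa)\,.
\end{equation}

\noindent{\bf Step~1. Lower bound in $\Omega$.}
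Take $\chi=\min\big(1,\kappa\dist(\cdot,\partial\Omega)\big)$. The layer $\{\chi<1\}$ has volume at most $C/\kappa$. So \eqref{eq:quart*} applies, and the integral of $\rho^2$ over the layer is at most $C/(\kappa\ep^2)=o(1)$. Thus
\begin{equation}\label{eq:global}
\int_\Omega\rho^2\,dx\leq\int_\Omega\rho\,dx+o(1)\,.
\end{equation}
As $\rho\leq\frac12(1+\rho^2)$, this shows that $\rho$ is bounded in $L^2(\Omega)$. Combining \eqref{eq:global} with \eqref{eq:min} and \eqref{eq:Ab}, we obtain
\begin{equation}\label{eq:lb}
\liminf_{\kappa\to\infty}\int_\Omega\rho\,dx\geq-2\EA|\Omega|\,,
\end{equation}
and also $\|\curl\ab\|_{L^2(\R^3)}\leq C\kappa\ep$ for large $\kappa$. Since $\Div\ab=0$, the Sobolev inequality gives
\begin{equation}\label{eq:a*}
\|\ab\|_{L^2(\Omega)}\leq C\|\nabla\ab\|_{L^2(\R^3)}=C\|\curl\ab\|_{L^2(\R^3)}\leq C\kappa\ep\,.
\end{equation}

\noindent{\bf Step~2. Upper bound in a cube.}
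Fix a cube $Q\subset\Omega$ and a function $\chi\in C_c^\infty(Q;[0,1])$, both independent of $\kappa$. Put $w=\ep^{-1/2}\chi\psi$. By \eqref{eq:quart*},
$$\int_Q|w|^4\,dx\leq\int_Q\chi^2\rho^2\,dx\leq\int_Q|w|^2\,dx+o(1)\,.$$
We have $(\nabla-iB\Fb)w=\nabla_\Ab w+i\ab w$ and $|w|\leq\ep^{-1/2}$. Therefore \eqref{eq:kin} and \eqref{eq:a*} give
$$\kappa^{-1}\|(\nabla-iB\Fb)w\|_{L^2(Q)}\leq\Big(\|w\|_{L^2(Q)}^2+o(1)\Big)^{1/2}+C\ep^{1/2}\,.$$
The norm $\|w\|_{L^2(Q)}$ is bounded by Step~1, and $B/\kappa^2\to1$. So \eqref{eq:hyp} holds with $\delta=o(1)$, and Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:ub}
\limsup_{\kappa\to\infty}\int_Q\chi^2\rho\,dx\leq-2\EA|Q|\,.
\end{equation}

\noindent{\bf Step~3. Conclusion.}
Let $\rho_*$ be a weak limit of $\rho$ in $L^2(\Omega)$ along a sequence $\kappa\to\infty$. Passing to the limit in \eqref{eq:ub} and then letting $\chi$ increase to $\mathbf 1_Q$, we find $\av{\rho_*}_Q\leq-2\EA$ for every cube $Q\subset\Omega$. By Lebesgue's differentiation theorem, $\rho_*\leq-2\EA$ almost everywhere. On the other hand, $\av{\rho_*}_\Omega\geq-2\EA$ by \eqref{eq:lb}. Hence $\rho_*=-2\EA$.

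The bounded family $\rho$ has only one weak limit point, so it converges weakly. Testing against $\mathbf 1_D$ gives \eqref{eq:L2}.
\end{proof}

\begin{rem}
Inserting $\int_\Omega\rho\,dx\to-2\EA|\Omega|$ in \eqref{eq:global} and \eqref{eq:min} shows that $\int_\Omega\rho^2\,dx\to-2\EA|\Omega|$ and $\|\curl\ab\|_{L^2(\R^3)}=o(\kappa\ep)$. Consequently,
$$E_{\rm g.st}(\kappa,H)=\big(\EA|\Omega|+o(1)\big)(\kappa-H)^2\,.$$
In the regime \eqref{eq:regime}, the argument thus also recovers the asymptotics of the energy and of the $L^4$-norm from \cite{FK-cpde,FKP}.
\end{rem}

\end{document}
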